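\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title{Hamiltonian cycles in chordal graphs of small leafage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leafage of a chordal graph is the least number of leaves of a tree in which the graph can be represented by subtrees. We show that \textsc{Hamiltonian Cycle} parameterised by leafage is XNLP-hard, and hence W$[t]$-hard for every $t$, even for split graphs. The same holds for \textsc{Hamiltonian Path}, \textsc{Longest Path} and \textsc{Longest Cycle}. Thus, unless FPT${}={}$W$[1]$, none of these problems is fixed-parameter tractable on $H$-graphs with parameter the size of $H$, even when $H$ is a star. This answers a question of Chaplick, Fomin, Golovach, Knop and Zeman, and a question of Galby, Marx, Schepper, Sharma and Tale.
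\end{abstract}

\section{Introduction}

This paper concerns how far the known algorithms for long paths and cycles in interval graphs can be extended. By a theorem of Gavril~\cite{Gavril}, a graph is chordal exactly when it is the intersection graph of a family of subtrees of a tree. The \emph{leafage} of a chordal graph is the least number of leaves of such a tree~\cite{LMW}. It can be computed in polynomial time~\cite{HabibStacho}, and the interval graphs are the chordal graphs of leafage at most two. More generally, an \emph{$H$-graph} is an intersection graph of connected subgraphs of a subdivision of the graph $H$~\cite{BHT}.

On the positive side, Hamiltonian cycles~\cite{Keil} and longest paths~\cite{IMN} can be found in polynomial time in interval graphs. Several other problems that are easy for interval graphs are fixed-parameter tractable with respect to leafage, including \textsc{Dominating Set}~\cite{FGR,GMSST} and \textsc{Graph Isomorphism}~\cite{ANPZ}. Moreover, \textsc{Hamiltonian Cycle} is fixed-parameter tractable with respect to the independence number~\cite{FGSS}, which is an upper bound for the leafage of a chordal graph. Closest to our subject, Chaplick et al.~\cite{CFGKZ} studied \emph{proper} $H$-graphs, in which no representing subgraph contains another. Given such a representation, they obtained kernels for \textsc{Hamiltonian Cycle} and \textsc{Path Cover} whose size is polynomial in the size of $H$.

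On the negative side, \textsc{Hamiltonian Cycle} is NP-complete for split graphs when the leafage is unrestricted~\cite{Muller}. It is also W$[1]$-hard with respect to clique-width~\cite{FGLS}, and NP-hard for graphs of bounded mim-width~\cite{BJ}. None of these reductions produces chordal graphs of small leafage.

Chaplick et al.~\cite{CFGKZ} asked whether their results extend to $H$-graphs that are not proper. Galby et al.~\cite{GMSST} asked for the parameterised complexity of \textsc{Longest Path} and \textsc{Longest Cycle} with respect to leafage. We show that all of these problems are intractable. Our main result is the following.

\begin{theorem}
\label{thm:cycle}
\textsc{Hamiltonian Cycle} on chordal graphs, parameterised by the leafage $\ell$, is XNLP-hard, and hence W$[t]$-hard for every $t$. An algorithm with running time $f(\ell)n^{o(\ell)}$ would give an algorithm for $\kappa$-\textsc{Clique} with running time $g(\kappa)n^{o(\kappa)}$. Both statements hold for split graphs that are given as intersection graphs of paths in a subdivision of the star $K_{1,\ell}$.
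\end{theorem}

Such an algorithm for \textsc{Clique} would contradict the Exponential Time Hypothesis~\cite{CHKX}. Theorem~\ref{thm:cycle} also shows that properness is essential in~\cite{CFGKZ}. Without it there is no kernel of any size, even when $H$ is a star, unless FPT${}={}$W$[1]$.

A small change to the construction deals with paths.

\begin{theorem}
\label{thm:path}
Theorem~\ref{thm:cycle} also holds for \textsc{Hamiltonian Path}, \textsc{Path Cover}, \textsc{Longest Path} and \textsc{Longest Cycle}.
\end{theorem}

The graphs we construct are restricted in one further way. A set of vertices is a \emph{chain} if any two of its members $u,v$ satisfy $N(u)\subseteq N[v]$ or $N(v)\subseteq N[u]$. The \emph{Dilworth number} of a graph is the least number of chains that cover its vertices~\cite{FoldesHammer}.

\begin{theorem}
\label{thm:dilworth}
\textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path}, parameterised by the Dilworth number, are XNLP-hard both for split graphs and for bipartite graphs.
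\end{theorem}

All of our results are lower bounds. We do not address whether these problems can be solved in polynomial time for each fixed value of the parameter.

\section{Preliminaries}

The class XNLP consists of the parameterised problems that a nondeterministic algorithm can solve simultaneously in time $f(\kappa)n^{O(1)}$ and space $f(\kappa)\log n$, where $\kappa$ is the parameter and $f$ is computable. Hardness is defined by parameterised logspace reductions, and an XNLP-hard problem is W$[t]$-hard for every $t$. See Bodlaender et al.~\cite{BGNS} for these facts.

A \emph{counter program} has $\kappa$ counters, all initially $0$, a bound $n\geq 1$ given in unary, and a list of instructions of two kinds.
\begin{itemize}
\item A \emph{raise} nondeterministically replaces the value of each counter by an integer that is at least its current value and at most $n$.
\item A \emph{check} $(c,c',a,a')$, where $0\leq a,a'\leq n$, rejects if counter $c$ has value $a$ and counter $c'$ has value $a'$.
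\end{itemize}
We always take the first instruction to be a raise. The program \emph{accepts} if it has a run in which no check rejects. Programs with a raise before every check are the nondeterministic nondecreasing checking counter machines of~\cite{BGNS}, where the following is proved.

\begin{lemma}[\cite{BGNS}]
\label{lem:counter}
Deciding whether a counter program accepts is XNLP-hard with parameter $\kappa$.
\end{lemma}

We now describe the graphs that we will use. An \emph{arm graph} has two kinds of vertices, called \emph{points} and \emph{hubs}. The points are partitioned into linearly ordered sets called \emph{arms}. Each hub is assigned one point, or two points on different arms, as its \emph{anchors}. The edges are as follows:
\begin{itemize}
\item the hubs form a clique and the points form an independent set,
\item a hub is adjacent to a point $p$ exactly when one of its anchors is $p$ or precedes $p$ on the same arm.
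\end{itemize}

\begin{proposition}
\label{prop:star}
An arm graph with $\ell\geq 2$ arms is a split graph, and it is the intersection graph of a family of paths in a subdivision of $K_{1,\ell}$.
\end{proposition}
\begin{proof}
The graph is split by definition. Make each arm into a path, in the given order, and join the last point of each arm to a new centre node. Represent a point by its own node, and represent a hub by the smallest path containing the centre and its anchors. Two of these paths meet exactly when the corresponding vertices are adjacent.
\end{proof}

Call an arm graph \emph{balanced} if it has equally many hubs and points. An edge between a hub $h$ and a point $p$ \emph{leaves} a vertex set $U$ if $h\in U$ and $p\notin U$, and it \emph{enters} $U$ if $p\in U$ and $h\notin U$. In either case we say that it goes from $h$ to $p$. These terms do not refer to the direction in which a cycle is traversed.

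\begin{proposition}
\label{prop:count}
Let $C$ be a Hamiltonian cycle of a balanced arm graph. Then every edge of $C$ joins a hub to a point. If a vertex set $U$ has $a$ hubs and $b$ points, then the number of edges of $C$ leaving $U$, minus the number entering $U$, is $2(a-b)$.
\end{proposition}
\begin{proof}
The points are independent and make up half of the vertices, so points and hubs alternate on $C$. If $C$ has $e$ edges inside $U$, then $2a-e$ of its edges leave $U$ and $2b-e$ enter $U$.
\end{proof}

The reduction uses a single gadget. A \emph{relay} of length $N$ on two arms $(P,Q)$ consists of consecutive points $p_0,\dots,p_N$ of $P$, consecutive points $q_0,\dots,q_N$ of $Q$, and the following hubs:
\begin{itemize}
\item a hub $u_0$ with anchors $p_0$ and $q_0$, and a hub $w$ with anchors $p_N$ and $q_N$,
\item for $1\leq t\leq N$, a hub $v_t$ whose only anchor is $q_{t-1}$,
\item for $1\leq t\leq N$, a hub $u_t$ with anchor $p_{t-1}$. This hub may have a second anchor on an arm other than $P$ and $Q$, which we call its \emph{target}.
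\end{itemize}
The points $p_t$ and $q_t$ have \emph{level} $t$. A relay has $2N+2$ hubs and $2N+2$ points.

The next lemma says that a relay can transmit a number, namely the level at which it is entered, and cannot decrease that number.

\begin{lemma}
\label{lem:relay}
Let $R$ be a relay of length $N$ in a balanced arm graph $G$, and let $1\leq t\leq N$.
\begin{enumerate}
\item[(a)] The graph $G[R]$ has a Hamiltonian path from $p_t$ to $u_t$, and one from $p_{t-1}$ to $u_t$.
\item[(b)] In any Hamiltonian cycle $C$ of $G$, the number of edges entering $R$ at level at most $t$ is at least the number of edges leaving $R$ from $u_1,\dots,u_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), delete one of the two edges at $u_t$ from the cycle
\[
u_0\,p_0\,u_1\,p_1\cdots u_N\,p_N\,w\,q_N\,v_N\cdots q_1\,v_1\,q_0\,u_0 .
\]

For (b), suppose that $b$ edges of $C$ leave $R$ from $u_1,\dots,u_t$. Let $X$ be the set of points of $R$ of level at most $t$. Then $C$ has $4t+4$ edges incident with $X$. The $2t+1$ hubs $u_0,\dots,u_t,v_1,\dots,v_t$ supply at most $4t+2-b$ of them.

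The remaining hubs of $R$ have just two edges to $X$ in $G$. These are $u_{t+1}p_t$ and $v_{t+1}q_t$ if $t<N$, and they are $wp_N$ and $wq_N$ if $t=N$. Hence at least $b$ edges of $C$ go to $X$ from hubs outside $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycle}}

The proof has two stages. We first turn a counter program into a problem about assigning jobs to machines, in which a smaller load is never a disadvantage. We then represent the loads by levels of relays.

An instance of \textsc{Ordered Assignment} has an even number $k\geq 2$ of machines and a list of jobs $1,\dots,m$, where $m\geq1$. Job $r$ has a length $\delta_r\in\{0,1\}$, and a \emph{limit} $d(r,i)\in\{-1,0,\dots,m-1\}$ for each machine $i$. An \emph{assignment} chooses a machine $i_r$ for each job $r$. The \emph{load} of machine $i$ after $r$ jobs is
\[
x_r(i)=\sum_{j\leq r,\ i_j=i}\delta_j .
\]
The assignment is \emph{feasible} if $x_{r-1}(i_r)\leq d(r,i_r)$ for every $r$. Thus a limit of $-1$ forbids a machine, and a limit of $m-1$ is no restriction.

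In the next lemma we use the familiar device of storing a number as two quantities with a known sum, so that upper bounds can test it from both sides.

\begin{lemma}
\label{lem:assignment}
From a counter program with $\kappa$ counters one can construct, in logarithmic space, an instance of \textsc{Ordered Assignment} with $2\kappa$ machines that has a feasible assignment if and only if the program accepts.
\end{lemma}
\begin{proof}
Take two machines $c^+$ and $c^-$ for each counter $c$. Replace the instructions, in order, by jobs as follows. Here $m$ denotes the total number of jobs created, and every limit not mentioned is $-1$.
\begin{itemize}
\item For a raise, create $n$ jobs of length $1$ for each counter $c$. They have limit $n-1$ on $c^+$ and limit $m-1$ on $c^-$.
\item For a check $(c,c',a,a')$ that is preceded by exactly $j$ raises, create one job of length $0$. Its limits are $a-1$ on $c^+$ and $jn-a-1$ on $c^-$, and likewise $a'-1$ on $(c')^+$ and $jn-a'-1$ on $(c')^-$. If $c=c'$, use the larger of the two limits given for each machine.
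\end{itemize}
Since $j\geq 1$ and $jn\leq m$, all limits lie between $-1$ and $m-1$.

Regard the load of $c^+$ as the value of counter $c$. The feasible ways to assign the jobs of a raise produce exactly the changes of value that the raise permits. After $j$ raises the loads of $c^+$ and $c^-$ sum to $jn$. So $c$ has value less than $a$ exactly when $c^+$ has load at most $a-1$, and value greater than $a$ exactly when $c^-$ has load at most $jn-a-1$. Hence the job of a check can be assigned exactly when the check does not reject, and assigning it changes no load.

This proves the equivalence. The construction needs only a constant number of polynomially bounded indices, so it runs in logarithmic space.
\end{proof}

Now fix an instance of \textsc{Ordered Assignment}. We build an arm graph $G$ with $4k+3$ arms. For each machine $i$ and each $e\in\{0,1\}$ there are two arms $P_{i,e}$ and $Q_{i,e}$, and there are three further arms $P$, $Q$ and $Z$. The vertices are as follows.
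\begin{itemize}
\item For $0\leq r\leq m$ and $1\leq i\leq k$, there is a relay $R(r,i)$ of length $2m+2$ on $(P_{i,e},Q_{i,e})$, where $e\equiv r\pmod 2$. The relays $R(r,1),\dots,R(r,k)$ form \emph{layer} $r$.
\item For $1\leq r\leq m$, there is a relay $S(r)$ of length $k(m+1)$ on $(P,Q)$.
\item For $1\leq j\leq k/2$, there is a hub $s_j$ whose anchors are the points $p_1$ of $R(0,2j-1)$ and $R(0,2j)$.
\item The arm $Z$ consists of points $z_1,\dots,z_{k/2}$, in this order.
\end{itemize}
The relays are disjoint, and relays on the same arms appear in increasing order of $r$. For a machine $i$ and $0\leq x\leq m$, put
\[
\lambda(i,x)=(i-1)(m+1)+x+1 .
\]
This divides the positive levels of $S(r)$ into $k$ consecutive intervals, one for each machine. For every $i$ and $0\leq x\leq m$ we assign the following targets, and there are no others.
\begin{enumerate}
\item For $1\leq r\leq m$, the hub $u_{2x+1}$ of $R(r-1,i)$ has target $p_{2x+1}$ in $R(r,i)$.
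\item For $1\leq r\leq m$, the hub $u_{2x+2}$ of $R(r-1,i)$ has target $p_{\lambda(i,x)}$ in $S(r)$.
\item For $1\leq r\leq m$, if $x\leq d(r,i)$, then the hub $u_{\lambda(i,x)}$ of $S(r)$ has target $p_{2(x+\delta_r)+1}$ in $R(r,i)$.
\item The hub $u_{2x+1}$ of $R(m,i)$ has target $z_1$.
\end{enumerate}
The target in Rule 3 exists because $d(r,i)\leq m-1$. The graph $G$ is balanced and has $O(km^2)$ vertices.

\begin{claim}
\label{claim:complete}
If there is a feasible assignment, then $G$ is Hamiltonian.
\end{claim}
\begin{proof}
For each machine $i$ we build a path $L_i$ that begins at the point $p_1$ of $R(0,i)$ and reaches each $R(r,i)$ at the point $p_{2x_r(i)+1}$. Each relay that it visits is traversed in full, using Lemma~\ref{lem:relay}(a).

Suppose that $1\leq r\leq m$ and that $L_i$ has reached the point $p_{2x+1}$ of $R(r-1,i)$, where $x=x_{r-1}(i)$. If $i\neq i_r$, traverse this relay to $u_{2x+1}$ and move to its target in $R(r,i)$. If $i=i_r$, traverse the relay to $u_{2x+2}$, move to the point $p_{\lambda(i,x)}$ of $S(r)$, and traverse $S(r)$ to $u_{\lambda(i,x)}$. Feasibility gives $x\leq d(r,i)$, so Rule 3 takes us to the point $p_{2(x+\delta_r)+1}$ of $R(r,i)$. In both cases we arrive at the required point. Finally, traverse $R(m,i)$ to $u_{2x_m(i)+1}$, which is adjacent to all of $Z$.

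The paths $L_1,\dots,L_k$ are disjoint and cover every relay. For $1\leq j\leq k/2$, join the first vertices of $L_{2j-1}$ and $L_{2j}$ through $s_j$, and join the last vertices of $L_{2j}$ and $L_{2j+1}$ through $z_j$, where $L_{k+1}=L_1$. The result is a Hamiltonian cycle.
\end{proof}

For the converse, let $C$ be a Hamiltonian cycle of $G$. A hub may be adjacent to many points beyond its anchors, and we must show that these extra edges give no advantage. Divide $V(G)$ into \emph{blocks}, ordered as follows:
\[
\{s_1,\dots,s_{k/2}\},\ \text{layer }0,\ S(1),\ \text{layer }1,\ S(2),\ \dots,\ S(m),\ \text{layer }m,\ Z.
\]
By construction, a hub is adjacent only to points of its own relay and to points of strictly later blocks. Let $U_r$ be the union of the blocks before layer $r$.

By Proposition~\ref{prop:count}, equally many edges of $C$ enter and leave each relay. This number is positive, since $C$ is connected and a relay is a proper subset of $V(G)$.

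\begin{claim}
\label{claim:layers}
For $0\leq r\leq m$, every edge of $C$ leaving $U_r$ goes to layer $r$. Each relay of layer $r$ is entered by exactly one edge of $C$ and left by exactly one.
\end{claim}
\begin{proof}
No edge enters $U_r$, and $U_r$ has $k/2$ more hubs than points. So exactly $k$ edges of $C$ leave $U_r$, by Proposition~\ref{prop:count}. Each of the $k$ relays of layer $r$ is entered by at least one edge of $C$, and every such edge comes from $U_r$. Both assertions follow.
\end{proof}

\begin{claim}
\label{claim:sound}
There is a feasible assignment.
\end{claim}
\begin{proof}
Fix $r$ with $1\leq r\leq m$, and let $e_i$ be the edge of $C$ leaving $R(r-1,i)$. By Claim~\ref{claim:layers}, it goes to $S(r)$ or to layer $r$. In the second case it goes to $R(r,i)$, since the hubs of $R(r-1,i)$ are adjacent to no other points of that layer. Neither $S(r)$ nor $R(r,i)$ lies on the arms of $R(r-1,i)$, so $e_i$ comes from a hub with a target. Hence there is a number $y=y_{r-1}(i)\in\{0,\dots,m\}$ such that one of the following holds:
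\begin{itemize}
\item $e_i$ goes from $u_{2y+1}$ to a point of $R(r,i)$ of level at least $2y+1$,
\item $e_i$ goes from $u_{2y+2}$ to a point of $S(r)$ of level at least $\lambda(i,y)$.
\end{itemize}
Let $J_r$ be the set of machines for which the second alternative holds.

By Claim~\ref{claim:layers}, no edge of $C$ goes from $U_{r-1}$ to $S(r)$ or to layer $r$. So the edges of $C$ entering $S(r)$ are exactly the $e_i$ with $i\in J_r$, and in particular $J_r\neq\emptyset$. Also, for $i\in J_r$, the edge entering $R(r,i)$ must come from $S(r)$. By Rule 3, it comes from a hub $u_{\lambda(i,y'_i)}$ with $0\leq y'_i\leq d(r,i)$, and it enters $R(r,i)$ at level at least $2(y'_i+\delta_r)+1$.

Fix $i\in J_r$, let $t=\lambda(i,y'_i)$, and let $b$ be the number of $j\in J_r$ with $j\leq i$. At least $b$ edges of $C$ leave $S(r)$ from $u_1,\dots,u_t$. By Lemma~\ref{lem:relay}(b), at least $b$ edges enter $S(r)$ at level at most $t$. For $j\in J_r$ with $j>i$, the edge $e_j$ enters at level at least $\lambda(j,0)>t$. So each $e_j$ with $j\in J_r$ and $j\leq i$ enters at level at most $t$. Taking $j=i$ gives $\lambda(i,y_{r-1}(i))\leq t$, and therefore
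\begin{equation}
\label{eq:limit}
y_{r-1}(i)\leq y'_i\leq d(r,i)\qquad\text{for all }i\in J_r.
\end{equation}

Now let $i$ be any machine, and put $\varepsilon_r(i)=\delta_r$ if $i\in J_r$ and $\varepsilon_r(i)=0$ otherwise. We have shown that the edge entering $R(r,i)$ does so at level at least $2(y_{r-1}(i)+\varepsilon_r(i))+1$. If $r<m$, then the edge leaving $R(r,i)$ comes from $u_{2y_r(i)+1}$ or $u_{2y_r(i)+2}$. By Lemma~\ref{lem:relay}(b), the entering edge has level at most $2y_r(i)+2$. As these quantities are integers,
\begin{equation}
\label{eq:load}
y_r(i)\geq y_{r-1}(i)+\varepsilon_r(i)\qquad\text{for }1\leq r<m.
\end{equation}

For each job $r$, choose any $i_r\in J_r$. Since $x_0(i)=0\leq y_0(i)$, induction using \eqref{eq:load} gives $x_r(i)\leq y_r(i)$ for all $i$ and all $r<m$. Then \eqref{eq:limit} gives $x_{r-1}(i_r)\leq d(r,i_r)$ for every $r$, so the assignment is feasible.
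\end{proof}

We can now finish the proof of Theorem~\ref{thm:cycle}. By Lemma~\ref{lem:assignment} and Claims~\ref{claim:complete} and~\ref{claim:sound}, a counter program with $\kappa$ counters yields an arm graph $G$ with $8\kappa+3$ arms that is Hamiltonian if and only if the program accepts. Proposition~\ref{prop:star} gives the required representation. Each vertex of $G$ is named by a constant number of polynomially bounded indices, from which its anchors can be read off. So $G$ and its representation can be computed in logarithmic space, and XNLP-hardness follows from Lemma~\ref{lem:counter}.

For the statement about running time, take an instance of $\kappa$-\textsc{Clique} with vertex set $\{0,\dots,n\}$. Form a counter program that has one raise, followed by a check $(c,c',a,a')$ for all $c<c'$ and all ordered pairs $(a,a')$ of equal or non-adjacent vertices. This program accepts exactly when there is a clique of size $\kappa$. It yields $m=O(\kappa^2n^2)$ jobs, so $G$ has $O(\kappa^5n^4)$ vertices and is represented in a subdivided star with $\ell=8\kappa+3$ leaves. An algorithm that takes time $f(\ell)|V(G)|^{o(\ell)}$ on $G$ therefore solves $\kappa$-\textsc{Clique} in time $g(\kappa)n^{o(\kappa)}$. \qed

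\section{Paths and the Dilworth number}

The remaining theorems follow from the graph $G$ of the previous section with little further work.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Form $G'$ from $G$ as follows. Add two new arms, consisting of single points $o$ and $o'$, and replace $s_1$ by two hubs $s$ and $s'$. The anchors of $s$ are $o$ and the point $p_1$ of $R(0,1)$. The anchors of $s'$ are $o'$ and the point $p_1$ of $R(0,2)$. Then $G'$ is an arm graph with $4k+5$ arms.

If there is a feasible assignment, then the cycle of Claim~\ref{claim:complete} passes through $s_1$ between its two anchors. Deleting $s_1$ and appending $s,o$ at one end and $s',o'$ at the other gives a Hamiltonian path of $G'$.

Conversely, $o$ and $o'$ have degree one, so a Hamiltonian path of $G'$ has the form $o\,s\cdots s'\,o'$. Every vertex of $G-s_1$ that is adjacent to $s$ or $s'$ in $G'$ is adjacent to $s_1$ in $G$. So replacing $o,s,s',o'$ by $s_1$ gives a Hamiltonian cycle of $G$, and Claim~\ref{claim:sound} gives a feasible assignment.

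The last two paragraphs of the previous section now apply to \textsc{Hamiltonian Path}, with $\ell=8\kappa+5$. This problem is a special case of both \textsc{Path Cover} and \textsc{Longest Path}, and \textsc{Hamiltonian Cycle} is a special case of \textsc{Longest Cycle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilworth}]
We cover $G$ and $G'$ by $O(k)$ chains. Each arm is a chain. Group the hubs of the relays first by the pair of arms on which their relay lies. For each such pair, form the following classes:
\begin{itemize}
\item the hubs $u_0$ and $w$,
\item the hubs $v_t$,
\item the hubs $u_t$ with $t\geq 1$ that have no target,
\item for each arm $A$, the hubs $u_t$ whose target is on $A$.
\end{itemize}
In each class, ordering the hubs by their anchors on one arm also orders their anchors on the other arm, if there is one. For the last kind of class this holds because, in each of Rules 1--4 with $i$ fixed, the target does not move backwards along its arm as $(r,x)$ increases lexicographically. So every class is a chain.

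Relays on $(P_{i,e},Q_{i,e})$ have targets on at most three arms, and relays on $(P,Q)$ have targets on at most $2k$ arms. Hence there are $O(k)$ non-empty classes. Each of the $O(k)$ hubs outside the relays is a chain on its own. This proves the theorem for split graphs.

Now delete all edges between hubs. The resulting graphs are bipartite, and the sets above are still chains. By Proposition~\ref{prop:count}, no Hamiltonian cycle of $G$ uses a deleted edge. The graph $G'$ has one more point than it has hubs, so its Hamiltonian paths also alternate between points and hubs. Thus both reductions remain valid.
\end{proof}

\end{document}
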